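# Sharp A Priori tan Θ Bounds in All Unitarily Invariant Norms with Applications to Ritz and Singular Subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The a priori tan Θ theorem controls the rotation of a spectral subspace whose spectrum lies inside a gap of the remaining spectrum. If the two parts are at distance $d$ and the perturbation $V$ is off-diagonal with $\|V\|<\sqrt2\,d$, it gives $\|\tan\Theta\|\le\|V\|/d$ in the operator norm. The sharp constant for general symmetric norms was left open by Baranov and Motovilov (2026). We prove that it equals 1. More precisely, the tangents of the angles are weakly majorized by $1/d$ times the singular values of the off-diagonal block. Examples give equality in all norms at once.

One step of the proof parallels the one-sided Gram matrix argument of Cai and Zhang (2018). We apply the result to the Rayleigh–Ritz approximation of interior eigenvalues and to left and right singular subspaces.

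## 1. Introduction

Invariant subspaces of self-adjoint operators are basic objects in numerical linear algebra (Parlett, 1998), in multivariate statistics (Yu, Wang and Samworth, 2015; Cai and Zhang, 2018) and in quantum mechanics. They are seldom known exactly, so one needs to know how far a perturbation can rotate them.

The standard tools are the four angle theorems of Davis and Kahan (1970) and the extension to singular subspaces by Wedin (1972). These hold in every unitarily invariant norm, and therefore control all the principal angles and not only the largest. The sharpest of them, the tan 2Θ theorem, requires one part of the unperturbed spectrum to lie entirely to the left of the other.

A later line of work treats the case in which one part, $\sigma_0$, lies in a finite gap of the other, $\sigma_1$. Let $d=\operatorname{dist}(\sigma_0,\sigma_1)$, and let the perturbation $V$ be off-diagonal, with off-diagonal block $B$. Kostrykin, Makarov and Motovilov (2005) showed that the two parts stay separated when $\|V\|<\sqrt2\,d$, and that this threshold is optimal. The *a priori tan Θ theorem* states that in this range
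$$\|\tan\Theta\|\le \|V\|/d .\tag{1.1}$$
It was proved for $\|V\|<d$ by Motovilov and Selin (2006), for eigenvectors by Albeverio, Motovilov and Selin (2007), and in general by Albeverio and Motovilov (2012). See also Motovilov (2016).

Unlike the Davis–Kahan theorems, (1.1) concerns the operator norm only. Baranov and Motovilov (2026) recently considered perturbations from symmetrically normed ideals. They obtained several bounds on $\tan\Theta$ in symmetric norms, including a universal bound for $\|V\|<\sqrt2\,d$. They state that the sharp value of its constant, $c_2$ in their notation, remains open. We take up the question in the following form. What is the least $c$ such that
$$|||\tan\Theta|||\le c\,|||B|||/d\tag{1.2}$$
for every unitarily invariant norm, whenever $\|V\|<\sqrt2\,d$?

In this paper we show that $c=1$. One step of the proof parallels an idea of Cai and Zhang (2018, Proposition 1). To bound the rotation of one singular subspace of a matrix, they pass to its Gram matrix, bound the Gram matrix from below on the *unperturbed* subspace, and treat one side at a time. We use a similar lower bound as an inequality between quadratic forms, retaining the off-diagonal contribution. Restricted to the directions of large rotation, it bounds from below every singular value of a corrected residual. The correction then cancels in each Ky Fan norm.

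We discuss two applications.

1. *Rayleigh–Ritz approximation.* We obtain a tan Θ theorem for interior eigenvalues in all unitarily invariant norms, and a quadratic bound for the Ritz values.
2. *Singular subspaces.* We obtain a joint tangent bound, and separate left and right bounds, in all unitarily invariant norms.

Section 2 fixes notation and states the upper and lower bounds. Sections 3 and 4 give the applications, Section 5 lists what remains open, and Section 6 contains the proofs.

## 2. Sharp Perturbation Bounds in Unitarily Invariant Norms

### 2.1. Notation and Definitions

For a bounded operator $M$ between Hilbert spaces, let $s_1(M)\ge s_2(M)\ge\cdots$ be its singular values. Thus $s_j(M)$ is the supremum, over $j$-dimensional subspaces, of the infimum of $\|Mu\|$ over unit vectors $u$ in the subspace. It is zero if there is no such subspace. The Ky Fan norms are $\|M\|_{(k)}=\sum_{j\le k}s_j(M)$.

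By a unitarily invariant norm we mean $|||M|||=\sup_k\Phi(s_1(M),\dots,s_k(M),0,\dots)$ for a symmetric gauge function $\Phi$. This includes all Schatten norms. By Ky Fan's dominance theorem, an inequality valid for all Ky Fan norms is valid for all these norms (Gohberg and Krein, 1969; Bhatia, 1997).

On $\mathcal H_0\oplus\mathcal H_1$ consider
$$L=A+V,\qquad A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad V=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}.\tag{2.1}$$
Here $A_0$ and $A_1$ are self-adjoint, $A_1$ may be unbounded, and $B$ is bounded, so that $\|V\|=\|B\|$. We assume
$$\|A_0\|\le a,\qquad \operatorname{spec}(A_1)\cap(-\gamma,\gamma)=\emptyset,\qquad d:=\gamma-a>0.\tag{2.2}$$
The setting of the introduction takes this form once the gap is centered at zero.

Let $Q$ be the spectral projection of $L$ for $(-\gamma,\gamma)$. Suppose that $\operatorname{Ran}Q$ is the graph $\{(u,Xu):u\in\mathcal H_0\}$ of a bounded operator $X$. The operator angle between $\mathcal H_0$ and $\operatorname{Ran}Q$ is then $\Theta=\arctan|X|$. We put $\theta_j=s_j(\Theta)$; in finite dimensions these are the principal angles. Define
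$$C=(I+X^*X)^{-1/2}=\cos\Theta,\qquad C_1=(I+XX^*)^{-1/2},\qquad S=XC .$$
Then $|S|=\sin\Theta$ and $C_1^2+SS^*=I$. The operators
$$G=\begin{pmatrix}C\\S\end{pmatrix},\qquad G_\perp=\begin{pmatrix}-S^*\\C_1\end{pmatrix}$$
are isometries onto $\operatorname{Ran}Q$ and its orthogonal complement. Finally, $\Lambda=G^*LG$ is self-adjoint on $\mathcal H_0$, with $LG=G\Lambda$ and $\|\Lambda\|\le\gamma$.

### 2.2. Upper Bounds and Lower Bounds

**Theorem 1 (Upper bound).** *Assume (2.2), and suppose that*
$$\text{(i)}\ \ \|V\|<\sqrt2\,d\qquad\text{or}\qquad\text{(ii)}\ \ \|V\|^2\le d\sqrt{a\gamma}.$$
*Then $\operatorname{Ran}Q$ is the graph of a bounded operator, and*
$$\sum_{j=1}^k\tan\theta_j\le\frac1d\sum_{j=1}^k s_j(B),\qquad k=1,2,\dots\tag{2.3}$$
*Consequently $|||\tan\Theta|||\le|||B|||/d$ for every unitarily invariant norm. If $A_0=0$, then $\tan\theta_j\le s_j(B)/d$ for every $j$.*

**Remark 1.** The singular values of $V$ are those of $B$, each repeated twice. The operator angle is sometimes defined on the whole space, which repeats each nonzero $\theta_j$ twice. With either definition, (2.3) gives $|||\tan\Theta|||\le|||V|||/d$, and the universal constant is again 1.

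**Remark 2.** Condition (i) is the optimal condition in terms of $d$ alone. If $A_0=0$, $A_1=\operatorname{diag}(-d,d)$ and $B=(\sqrt2\,d,\,0)$, then $L$ has eigenvalues $-2d,d,d$, and $Q=0$. Condition (ii) allows much larger perturbations when the gap is wide.

The next theorem shows that neither the constant nor the form of (2.3) can be improved.

**Theorem 2 (Lower bound).** *Fix $d>0$ and $\sqrt2\,d>b_1\ge\dots\ge b_n>0$.*

1. *There is an example with $a=0$, $s_j(B)=b_j$ and $\tan\theta_j=b_j/d$ for all $j\le n$.*
2. *For every $a\ge0$ there are examples with $s_j(B)=\varepsilon b_j$ and $d\tan\theta_j/s_j(B)\to1$ as $\varepsilon\to0$, for all $j\le n$.*
3. *For every $a>0$ there is an example satisfying (i) in which $B$ has rank one and $\theta_2>0$.*

Hence the least constant in (1.2) is 1, for each norm separately. By part 3, the partial sums in (2.3) cannot in general be replaced by individual terms.

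Theorem 1 rests on a lower bound for the *corrected residual*
$$R=\begin{pmatrix}C_1\\S^*\end{pmatrix}B^*-\begin{pmatrix}S\\0\end{pmatrix}A_0\ :\ \mathcal H_0\to\mathcal H_1\oplus\mathcal H_0 .\tag{2.4}$$
The first term is $B^*$ followed by an isometry. The singular values of the second term are at most $a\sin\theta_j$.

**Proposition 1.** *Assume (2.2) with $a>0$, and let $\operatorname{Ran}Q$ be the graph of a bounded operator $X$. Suppose that*
$$\text{(a)}\ \ \|\Lambda\|^2\le a\gamma\qquad\text{or}\qquad\text{(b)}\ \ \|X\|^2\le\min\{2d/\gamma,\ d/a\}.$$
*Let $0\le\theta<\|\Theta\|$. Then every unit vector $u$ in the spectral subspace of $\Theta$ for $[\theta,\pi/2)$ satisfies*
$$\|Ru\|\ge d\tan\theta+a\sin\theta .$$

### 2.3. Comparisons with the Classical sin Θ and tan Θ Theorems

The Davis–Kahan sin Θ theorem gives $|||\sin\Theta|||\le|||B|||/d$ in the setting (2.2). Under (i), (1.1) implies $\cos\theta_j>1/\sqrt3$, so this route yields (1.2) with $c=\sqrt3$.

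The a posteriori tan Θ theorem (Davis and Kahan, 1970; Kostrykin, Makarov and Motovilov, 2005; Nakatsukasa, 2012) has $\gamma-\|\Lambda\|$ in place of $d$. This quantity depends on the perturbed spectrum and can be arbitrarily small under (i).

Proposition 1 of Cai and Zhang (2018), applied to a matrix $L$ with trial subspace $\mathcal H_1$, bounds $\sin\Theta$ in the spectral and Frobenius norms. Its denominator also involves $\|\Lambda\|$. Theorem 1 needs no information about the perturbed spectrum.

## 3. Rayleigh–Ritz Approximation of Interior Eigenvalues

Let $L$ be a Hermitian matrix, and let $[W\ W_\perp]$ be unitary, where $W$ has $r$ columns. The Ritz values $\tilde\lambda_1\ge\dots\ge\tilde\lambda_r$ are the eigenvalues of $W^*LW$. The residual is $E=LW-W(W^*LW)$.

**Theorem 3.** *Suppose that the Ritz values lie in $[l,h]$, that $W_\perp^*LW_\perp$ has no eigenvalue in $(l-d,h+d)$, and that $\|E\|<\sqrt2\,d$. Then $L$ has exactly $r$ eigenvalues $\lambda_1\ge\dots\ge\lambda_r$ in $(l-d,h+d)$. Let $\Theta$ be the angle between their eigenspace and the range of $W$. For every unitarily invariant norm,*
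$$|||\tan\Theta|||\le\frac{|||E|||}{d},\qquad |||\operatorname{diag}(\lambda_j-\tilde\lambda_j)|||\le\frac{|||E^*E|||}{d}.$$

It matters that the gap is measured to the spectrum of $W_\perp^*LW_\perp$. In the example for part 1 of Theorem 2 with $n=1$, the other exact eigenvalues are at distance $(b_1^2+d^2)^{1/2}$ from the Ritz value. The tangent bound is false with that distance in place of $d$. For earlier quadratic residual bounds, see Mathias (1998) and Massey, Stojanoff and Zárate (2020).

## 4. Left and Right Singular Subspaces

Let $M$ be a matrix, and let $\mathcal U$ and $\mathcal V$ be $r$-dimensional trial subspaces on its left and right. Write $M=(M_{ij})_{i,j=1,2}$ with respect to $\mathcal U\oplus\mathcal U^\perp$ and $\mathcal V\oplus\mathcal V^\perp$.

**Theorem 4.** *Suppose that $s_r(M_{11})\ge\alpha>\beta\ge\|M_{22}\|$ and $\max\{\|M_{12}\|,\|M_{21}\|\}<\sqrt2(\alpha-\beta)$. Then $M$ has exactly $r$ singular values in $[\alpha,\infty)$. Let $\Theta_{\rm L}$ and $\Theta_{\rm R}$ be the angles from the corresponding left and right singular subspaces to $\mathcal U$ and $\mathcal V$. For every unitarily invariant norm,*
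$$|||\tan\Theta_{\rm L}\oplus\tan\Theta_{\rm R}|||\le\frac{|||M_{12}\oplus M_{21}|||}{\alpha-\beta},\tag{4.1}$$
$$\Big|\Big|\Big|\frac{\alpha\tan\Theta_{\rm R}+\beta\sin\Theta_{\rm R}}{\alpha+\beta}\Big|\Big|\Big|\le\frac{\alpha|||M_{12}|||+\beta|||M_{21}|||}{\alpha^2-\beta^2}.\tag{4.2}$$
*Inequality (4.2) also holds for $\Theta_{\rm L}$, with $M_{12}$ and $M_{21}$ interchanged.*

Theorem 1 of Cai and Zhang (2018) bounds $\sin\Theta_{\rm R}$ in the spectral and Frobenius norms with the same numerator. Its denominator is $\alpha^2-\beta^2-\min\{\|M_{12}\|^2,\|M_{21}\|^2\}$. Inequality (4.2) has a larger left side and a larger denominator, and it covers all norms. The hypotheses differ, however. Theirs restricts only the smaller off-diagonal block, while ours restricts both.

## 5. Discussions

We have shown that the a priori tan Θ theorem holds with constant 1 in every unitarily invariant norm, throughout the range $\|V\|<\sqrt2\,d$.

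Two finer questions remain. If the gap length $2\gamma$ is known, the spectral parts stay separated up to $\|V\|^2<2\gamma d$. Conditions (i) and (ii) cover only part of this larger range, and we do not know whether (2.3) holds in all of it. We also do not know whether the sine in (4.2) can be replaced by a tangent.

## 6. Proofs

### 6.1. Proofs of the Upper Bounds

In this subsection we rescale so that $\gamma=1$ and $a+d=1$, and we write $v=\|B\|$. We need four lemmas. The first is known (Kostrykin, Makarov and Motovilov, 2005), and we include a proof for completeness.

**Lemma 1.** *Suppose $v^2<2d$, and let $\lambda_*\in[a,1)$ solve $(\lambda_*-a)(\lambda_*+1)=v^2$. For $\tau\in[0,1]$, let $Q_\tau$ be the spectral projection of $A+\tau V$ for $(-1,1)$. Then $\operatorname{Ran}Q_\tau$ is the graph of a bounded operator $X_\tau$, the map $\tau\mapsto\|X_\tau\|$ is continuous, and $\|\Lambda_\tau\|\le\lambda_*$.*

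*Proof.* Let $\lambda_*<\lambda<1$. Since $(A_1-\lambda)^{-1}\ge-(1+\lambda)^{-1}$, the Schur complement satisfies
$$A_0-\lambda-\tau^2B(A_1-\lambda)^{-1}B^*\le a-\lambda+\frac{v^2}{1+\lambda}<0 .$$
So $\lambda$ is in the resolvent set of $A+\tau V$. By symmetry, so is $-\lambda$. Hence the spectrum in $(-1,1)$ lies in $[-\lambda_*,\lambda_*]$. Moreover, $Q_\tau$ is a Riesz projection for a fixed contour, so it is norm continuous in $\tau$.

We use a standard fact (Kostrykin, Makarov and Motovilov, 2003). The range of $Q_\tau$ is the graph of a bounded operator $X_\tau$ if and only if $\|Q_\tau-Q_0\|<1$, and then $\|Q_\tau-Q_0\|=\sin\arctan\|X_\tau\|$.

For such $\tau$, the second row of $(A+\tau V)G=G\Lambda$ gives $A_1X=S\Lambda C^{-1}-\tau B^*$, where we omit subscripts. Since $\|S\|\|C^{-1}\|=\|X\|$, we obtain $\|X\|\le\lambda_*\|X\|+v$. Thus $\|X_\tau\|\le v/(1-\lambda_*)$. The set of $\tau$ with $\|Q_\tau-Q_0\|<1$ is therefore both open and closed in $[0,1]$, and it contains $0$. ∎

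For $u\in\mathcal H_0$, put
$$p=A_0u,\qquad q=B^*u,\qquad \ell=\Lambda C^{-1}u,\qquad m=\Lambda Cu .$$
The next lemma is the Gram matrix step. Related identities for a singular vector of $X$ underlie the proofs of (1.1) by Albeverio and Motovilov (2012) and Motovilov (2016). Here $u$ is arbitrary.

**Lemma 2.** *If $\operatorname{Ran}Q$ is the graph of a bounded operator $X$, then for every $u\in\mathcal H_0$,*
$$\|Ru\|^2\ge\|Xu\|^2-\|\ell-m\|^2+\|C\ell-p\|^2+\|m-Cp\|^2,\tag{6.1}$$
$$\|q\|^2\ge\|Xu\|^2-\|\ell\|^2+2\operatorname{Re}\langle\ell,m\rangle+\|C\ell\|^2-2\operatorname{Re}\langle C\ell,p\rangle .\tag{6.2}$$

*Proof.* The vectors $(u,Xu)\in\operatorname{Ran}Q$ and $(u,0)$ lie in the domain of $L$, and
$$L(u,Xu)=G\ell,\qquad L(u,0)=(p,q).$$
The first equation gives $BXu=C\ell-p$. Applying $G^*$ to the second gives
$$m=Cp+S^*q.\tag{6.3}$$

Let $w=(0,Xu)$. Then $Lw=G\ell-(p,q)$, so $G^*Lw=\ell-m$ and $G_\perp^*Lw=Sp-C_1q$. On the other hand, $\|Lw\|^2=\|BXu\|^2+\|A_1Xu\|^2$ and $\|A_1Xu\|\ge\|Xu\|$. Comparing the two expressions for $\|Lw\|^2$, we get
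$$\|C_1q-Sp\|^2\ge\|Xu\|^2-\|\ell-m\|^2+\|C\ell-p\|^2.\tag{6.4}$$

By (2.4), $\|Ru\|^2=\|C_1q-Sp\|^2+\|S^*q\|^2$. So (6.3) and (6.4) give (6.1).

Decomposing $(p,q)$ along $G$ and $G_\perp$ gives $\|p\|^2+\|q\|^2=\|m\|^2+\|C_1q-Sp\|^2$. Inserting (6.4) and expanding gives (6.2). ∎

**Lemma 3.** *Let $0<a\le g_0<g\le1$ and $(3-2a)g_0\ge1$. Let $c>0$ satisfy $g_0\le c^2\le1$. Then for all real $\ell,m,p$,*
$$(\ell-m)^2-(c\ell-p)^2-(m-cp)^2\le\frac{(1-g)^2}{ag}\,p^2+\frac{(g\ell-m)^2}{g-g_0}.\tag{6.5}$$

*Proof.* Put $h=c^2$, $\eta=1-h$, $\epsilon=1-g$, $\delta=g-g_0$ and $e=g\ell-m$. The left side of (6.5) equals
$$-(2g+h-1)\ell^2+2c(1+g)\ell p-(1+h)p^2+2e(\ell-cp).$$
We use $2e(\ell-cp)\le e^2/\delta+\delta(\ell-cp)^2$. It then suffices to bound
$$F=-N\ell^2+2c(1+g_0)\ell p-\big(1+h(g_0+\epsilon)\big)p^2,\qquad N=h+g_0-\epsilon,$$
by $\epsilon^2p^2/(ag)$. We have $N\ge3g_0-1\ge2ag_0>0$. Maximizing over $\ell$ gives $F\le Kp^2/N$, where
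$$K=h(1+g_0)^2-\big(1+h(g_0+\epsilon)\big)N=h\epsilon^2+\epsilon\eta(2-\eta)-g_0\eta^2 .$$
The required inequality $K/N\le\epsilon^2/(ag)$ follows from the two estimates
$$K\le\epsilon^2\Big(1+\frac h{g_0}\Big),\qquad 1+\frac h{g_0}\le\frac N{ag}.\tag{6.6}$$

For the first, direct expansion gives
$$\epsilon^2\Big(1+\frac h{g_0}\Big)-K=\frac1{g_0}\Big(g_0\eta-\epsilon+\frac{\epsilon\eta}2\Big)^2+\epsilon^2\eta\Big(1-\frac{\eta}{4g_0}\Big).$$
This is nonnegative, because $0\le\eta\le1$ and $g_0>1/3$.

The second estimate says that $g_0(h+g_0-\epsilon)\ge a(1-\epsilon)(h+g_0)$. Both sides are affine in $\epsilon\in[0,1-g_0]$, so we check the endpoints. At $\epsilon=0$ it reduces to $g_0\ge a$. At $\epsilon=1-g_0$ it reduces to $(1-a)(h+g_0)\ge1-g_0$, which follows from $h\ge g_0$ and $(3-2a)g_0\ge1$. ∎

**Lemma 4.** *If $0<a\le5/8$ and $v<\sqrt2\,d$, then $\|X\|^2<\rho:=\min\{2d,\,d/a\}$.*

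*Proof.* Lemma 1 applies, since $v^2<2d^2\le2d$. The norm $\|X_\tau\|$ is continuous and vanishes at $\tau=0$. So it suffices to rule out $\|X_\tau\|^2=\rho$. Replacing $B$ by $\tau B$, suppose that $\|X\|^2=\rho$, and put $g=1/(1+\rho)$.

Choose unit vectors $u_n$ with $(|X|-\sqrt\rho)u_n\to0$. The corresponding vectors $\ell_n$ are bounded, and $m_n-g\ell_n=\Lambda(C-gC^{-1})u_n\to0$. Put $y_n=\|C\ell_n\|$. Since $g\le C^2\le1$, we have $g\|\ell_n\|^2\le y_n^2\le\|\ell_n\|^2$. By (6.2),
$$\rho\le v^2+(1-2g)\|\ell_n\|^2-y_n^2+2ay_n+o(1).$$

If $a\le1/2$, then $\rho=2d$ and $g\le1/2$. Hence $(1-2g)\|\ell_n\|^2\le(\rho-1)y_n^2=(1-2a)y_n^2$.

If $a\ge1/2$, then $\rho=d/a$ and $g=a\ge1/2$. Hence again $(1-2g)\|\ell_n\|^2\le(1-2a)y_n^2$.

In both cases $\rho\le v^2+2ay_n(1-y_n)+o(1)$, and therefore
$$\rho<2d^2+a/2 .\tag{6.7}$$

For $a\le1/2$, (6.7) says that $2ad<a/2$, which is false because $d\ge1/2$.

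For $1/2\le a\le5/8$, (6.7) says that $\psi(a):=2-6a+7a^2-4a^3<0$. But $\psi'(a)=-6+14a-12a^2$ is negative everywhere, and $\psi(5/8)=1/128>0$. This is again a contradiction. ∎

**Proof of Proposition 1.** Put $t=\tan\theta$. We show that
$$\|Ru\|^2\ge d\tan^2\theta+a\sin^2\theta .\tag{6.8}$$
Since $a+d=1$, the proposition then follows from the convexity of the square.

*Case (a).* We have $\ell-m=\Lambda(C^{-1}-C)u=\Lambda\sin\Theta\tan\Theta\,u$. Drop the last two terms of (6.1) and use $\|\Lambda\|^2\le a$. This gives
$$\|Ru\|^2\ge\big\langle u,(\tan^2\Theta-a\sin^2\Theta\tan^2\Theta)u\big\rangle=\big\langle u,(d\tan^2\Theta+a\sin^2\Theta)u\big\rangle ,$$
which implies (6.8).

*Case (b).* Put $g=\cos^2\theta$ and
$$g_0=\frac1{1+\min\{2d,\,d/a\}}=\max\Big\{\frac1{3-2a},\,a\Big\}.$$
Then $g_0\le C^2\le1$. Also $g>g_0$, because $\theta<\|\Theta\|$. So Lemma 3 applies for every $c\in\operatorname{spec}(C)$.

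The lemma says that a certain real symmetric $3\times3$ matrix, polynomial in $c$, is positive semidefinite. By the spectral theorem, the block operator obtained by substituting $C$ for $c$ is positive semidefinite too. Thus (6.5) holds for vectors, with squared norms in place of squares. Combining it with (6.1) and $\|p\|\le a$, we get
$$\|Ru\|^2\ge\|Xu\|^2-\frac{a(1-g)^2}{g}-\frac{\|g\ell-m\|^2}{g-g_0}.\tag{6.9}$$

On the spectral subspace containing $u$ we have $0\le g-C^2\le g-g_0$. Since $\|\Lambda\|\le1$ and $C^{-2}=I+X^*X$,
$$\|g\ell-m\|^2\le\big\langle u,(g-C^2)^2C^{-2}u\big\rangle\le(g-g_0)\big\langle u,(gC^{-2}-I)u\big\rangle=(g-g_0)\,g\,\big(\|Xu\|^2-t^2\big).$$
Here $\|Xu\|\ge t$ and $g\le1$, so the last term of (6.9) is at most $\|Xu\|^2-t^2$. Hence
$$\|Ru\|^2\ge t^2-\frac{a(1-g)^2}{g}=t^2-at^2\sin^2\theta=d\tan^2\theta+a\sin^2\theta .\qquad∎$$

**Proof of Theorem 1.** We may assume $a>0$. Indeed, if $a=0$, then (i) holds, and it still holds when $a$ is replaced by a small $a'>0$ and $d$ by $1-a'$. This replacement does not change $\Theta$, and we let $a'\to0$ at the end.

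Either hypothesis gives $v^2<2d$, so Lemma 1 applies. We next check the hypothesis of Proposition 1.

- Under (ii), $v^2\le d\sqrt a=(\sqrt a-a)(\sqrt a+1)$. Hence $\lambda_*\le\sqrt a$, and (a) holds.
- Under (i) with $a\ge5/8$, we have $2d\le3/4<\sqrt a$. Hence (ii) holds.
- Under (i) with $a\le5/8$, Lemma 4 gives (b).

If $0\le\theta<\theta_j$, the spectral subspace of $\Theta$ for $[\theta,\pi/2)$ has dimension at least $j$. Apply Proposition 1 and let $\theta\uparrow\theta_j$. This gives
$$s_j(R)\ge d\tan\theta_j+a\sin\theta_j,\qquad j=1,2,\dots,\tag{6.10}$$
where the case $\theta_j=0$ is trivial. By (2.4) and the triangle inequality,
$$d\sum_{j\le k}\tan\theta_j+a\sum_{j\le k}\sin\theta_j\le\|R\|_{(k)}\le\|B\|_{(k)}+a\sum_{j\le k}\sin\theta_j .$$
Cancelling the sines gives (2.3). If $A_0=0$, then $s_j(R)=s_j(B)$, and (6.10) gives the last assertion. ∎

### 6.2. Proof of the Lower Bound

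**Proof of Theorem 2.** For part 1, let $L$ be the direct sum over $j\le n$ of the matrices
$$\begin{pmatrix}0&b_j&0\\b_j&0&d\\0&d&0\end{pmatrix},$$
with the first coordinate of each summand in $\mathcal H_0$. Then $A_0=0$ and $\operatorname{spec}(A_1)=\{\pm d\}$. Each summand has eigenvalues $0$ and $\pm(b_j^2+d^2)^{1/2}$, and its kernel is spanned by $(1,0,-b_j/d)$. Hence $\tan\theta_j=b_j/d$.

For part 2, put $\gamma=a+d$. Take the direct sum of the matrices $\begin{pmatrix}a&\varepsilon b_j\\\varepsilon b_j&\gamma\end{pmatrix}$ and add an uncoupled eigenvalue $-\gamma$ to $A_1$. For small $\varepsilon$ we have $\tan2\theta_j=2\varepsilon b_j/d$, which gives the claim.

For part 3, let $0<z<\sqrt2\,d$, and take
$$M=\begin{pmatrix}\gamma&z\\0&a\end{pmatrix},\qquad L=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.$$
Let $\mathcal H_0$ be spanned by the second and fourth coordinates. Then $\operatorname{spec}(A_0)=\{\pm a\}$, $\operatorname{spec}(A_1)=\{\pm\gamma\}$, and $B$ has rank one. The range of $Q$ is spanned by the second left and the second right singular vector of $M$. Neither $MM^*$ nor $M^*M$ is diagonal, so both vectors rotate, and $\theta_2>0$. ∎

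### 6.3. Proofs for the Applications

**Proof of Theorem 3.** Write $L-\frac{l+h}2I$ in the basis $[W\ W_\perp]$. It has the form (2.1)–(2.2) with $a=(h-l)/2$ and $B^*=W_\perp^*LW$. Since $E=W_\perp B^*$, Theorem 1 gives the eigenvalue count and the first bound.

For the second bound we use a result of Massey, Stojanoff and Zárate (2020), in the special case where one subspace is invariant. If the range of $W$ makes acute angles $\theta_j$ with an $r$-dimensional invariant subspace having eigenvalues $\lambda_j$, then the vector $(|\lambda_j-\tilde\lambda_j|)_j$ is weakly majorized by $(s_j(E)\tan\theta_j)_j$. By (2.3) and summation by parts,
$$\sum_{j\le k}s_j(E)\tan\theta_j\le\frac1d\sum_{j\le k}s_j(E)^2 .$$
Ky Fan dominance completes the proof. ∎

**Proof of Theorem 4.** We may assume $\beta>0$, and obtain $\beta=0$ as a limit. Take $L(x,y)=(My,M^*x)$, with $\mathcal H_1=\mathcal U\oplus\mathcal V$ and $\mathcal H_0=\mathcal U^\perp\oplus\mathcal V^\perp$. Then (2.2) holds with $\gamma=\alpha$ and $a=\beta$. The singular values of $B$ are those of $M_{12}\oplus M_{21}$, so (i) holds.

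Since $L^2=MM^*\oplus M^*M$, the projection $Q$ is block diagonal. Hence $X=X_{\rm L}\oplus X_{\rm R}$. Counting dimensions shows that $M$ has exactly $r$ singular values in $[\alpha,\infty)$. Two subspaces of equal dimension and their orthogonal complements have the same nonzero principal angles. So the nonzero singular values of $X_{\rm L}$ and $X_{\rm R}$ are those of $\tan\Theta_{\rm L}$ and $\tan\Theta_{\rm R}$. Now (4.1) follows from Theorem 1.

Fix $k$. Let $t_{\rm R}=\|\tan\Theta_{\rm R}\|_{(k)}$ and $s_{\rm R}=\|\sin\Theta_{\rm R}\|_{(k)}$, and define $t_{\rm L}$ and $s_{\rm L}$ likewise. As in the proof of Theorem 1, Proposition 1 applies. Use it for vectors $u=(0,y)$ with $y\in\mathcal V^\perp$. It shows that the restriction of $R$ to these vectors has $k$-th Ky Fan norm at least $d\,t_{\rm R}+\beta s_{\rm R}$.

For such vectors, $B^*u=(M_{12}y,0)$ and $A_0u=(M_{22}y,0)$. Hence $S$ acts on $A_0u$ only through its left block, and (2.4) gives
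$$d\,t_{\rm R}+\beta s_{\rm R}\le\|M_{12}\|_{(k)}+\beta s_{\rm L}.$$
By symmetry, and because $t_{\rm L}\ge s_{\rm L}$,
$$\alpha s_{\rm L}\le d\,t_{\rm L}+\beta s_{\rm L}\le\|M_{21}\|_{(k)}+\beta s_{\rm R}.$$
Eliminating $s_{\rm L}$ yields
$$(\alpha-\beta)(\alpha t_{\rm R}+\beta s_{\rm R})\le\alpha\|M_{12}\|_{(k)}+\beta\|M_{21}\|_{(k)}$$
for every $k$. Ky Fan dominance and the triangle inequality for $\Phi$ give (4.2). ∎

## References

Albeverio, S. and Motovilov, A. K. (2012). The a priori tan Θ theorem for spectral subspaces. *Integral Equations Operator Theory* 73, 413–430.

Albeverio, S., Motovilov, A. K. and Selin, A. V. (2007). The a priori tan θ theorem for eigenvectors. *SIAM J. Matrix Anal. Appl.* 29, 685–697.

Baranov, A. V. and Motovilov, A. K. (2026). The a priori tan Θ theorem and other estimates in the subspace perturbation theory. arXiv:2612.03563.

Bhatia, R. (1997). *Matrix Analysis*. Springer.

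Cai, T. T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46, 60–89. arXiv:1605.00353.

Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7, 1–46.

Gohberg, I. C. and Krein, M. G. (1969). *Introduction to the Theory of Linear Nonselfadjoint Operators*. American Mathematical Society.

Kostrykin, V., Makarov, K. A. and Motovilov, A. K. (2003). Existence and uniqueness of solutions to the operator Riccati equation. A geometric approach. *Contemp. Math.* 327, 181–198.

Kostrykin, V., Makarov, K. A. and Motovilov, A. K. (2005). On the existence of solutions to the operator Riccati equation and the tan Θ theorem. *Integral Equations Operator Theory* 51, 121–140.

Massey, P., Stojanoff, D. and Zárate, S. (2020). Majorization bounds for Ritz values of self-adjoint matrices. *SIAM J. Matrix Anal. Appl.* 41, 554–572.

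Mathias, R. (1998). Quadratic residual bounds for the Hermitian eigenvalue problem. *SIAM J. Matrix Anal. Appl.* 19, 541–550.

Motovilov, A. K. (2016). An alternative proof of the a priori tan Θ theorem. *Theoret. and Math. Phys.* 186, 101–112. arXiv:1510.02316.

Motovilov, A. K. and Selin, A. V. (2006). Some sharp norm estimates in the subspace perturbation problem. *Integral Equations Operator Theory* 56, 511–542.

Nakatsukasa, Y. (2012). The tan θ theorem with relaxed conditions. *Linear Algebra Appl.* 436, 1528–1534.

Parlett, B. N. (1998). *The Symmetric Eigenvalue Problem*. SIAM.

Wedin, P.-Å. (1972). Perturbation bounds in connection with singular value decomposition. *BIT* 12, 99–111.

Yu, Y., Wang, T. and Samworth, R. J. (2015). A useful variant of the Davis–Kahan theorem for statisticians. *Biometrika* 102, 315–323.
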